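\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Fourier Decay from a Cram\'er Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

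\begin{abstract}
We give short proofs, in every dimension, of the Fourier decay theorems of Baker, Khalil and Sahlsten for Diophantine self-similar measures, Patterson--Sullivan measures of convex cocompact groups, Gibbs measures of conformal systems, and stationary measures of carpet-like non-conformal systems. The $L^2$-flattening theorem behind these results is proved from scratch in half a page, by conditioning a sum of independent samples on noisy observations of its terms. Neither additive combinatorics nor Dolgopyat's method is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and summary of main results}

Write $\e(t)=e^{2\pi it}$ and, for a finite measure $\mu$ on $\R^d$,
\[
\widehat\mu(\xi)=\int \e(\xi\cdot x)\,d\mu(x).
\]
The Fourier decay of $\mu$ is \emph{polynomial} if $\widehat\mu(\xi)=O(|\xi|^{-\kappa})$ at infinity for some $\kappa>0$, and \emph{polylogarithmic} if $\widehat\mu(\xi)=O((\log|\xi|)^{-\kappa})$. Baker, Khalil and Sahlsten \cite{BKS} established such rates for four classes of dynamically defined measures. Their scheme, which has a precursor in work of Kaufman \cite{Ka}, has three steps. We keep the first and replace the proofs of the other two.

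\medskip\noindent\textbf{Step 1. Averaging.}
The dynamics writes $\widehat\mu(\xi)$ as an average of oscillatory integrals.

\medskip\noindent\textbf{Step 2. Flattening.}
Small pieces of $\mu$ have few large Fourier coefficients. In \cite{BKS} this is quoted from Khalil \cite{Kh}, whose proof uses the Balog--Szemer\'edi--Gowers theorem and Hochman's inverse theorem for entropy \cite{Ho}. We obtain it by iterating one inequality for concentration functions.

\medskip\noindent\textbf{Step 3. Separation.}
The frequencies in the average are spread out. In \cite{BKS} this takes flow boxes and holonomy maps for Patterson--Sullivan measures, Dolgopyat's method for non-integrable conformal systems, and a random version of that method \cite{BS} for non-conformal systems. We need only that two independently chosen frequencies are rarely close, and we check this directly.

\medskip
This reproves all the Fourier decay theorems of \cite{BKS}:
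\begin{enumerate}
\item polylogarithmic decay for \textbf{self-similar measures} (Theorem~\ref{thm:ss});
\item polynomial decay for \textbf{Patterson--Sullivan measures} (Theorem~\ref{thm:ps});
\item polynomial decay for \textbf{Gibbs measures} (Theorem~\ref{thm:gibbs});
\item polynomial decay for \textbf{non-conformal systems} (Theorem~\ref{thm:nc}).
\end{enumerate}
Apart from textbook material, we quote only the basic properties of Gibbs and Patterson--Sullivan measures listed in Section~\ref{sec:prelim}, which are also inputs in \cite{BKS}.

\subsection{Discussion of the method}

Our starting point is a version of Cram\'er's condition that is stable under reweighting.

\begin{definition}
Let $\mu$ be a probability measure on $\R^d$. For $R\ge0$, let $\cM_R$ be the set of probability measures $g\mu$, where $g:\R^d\to(0,\infty)$ and $\log g$ is $R$-Lipschitz. For $0<\theta<1$, call $\mu$ \emph{$\theta$-Cram\'er} if
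\[
|\widehat\nu(\xi)|\le\theta\qquad\text{whenever }\nu\in\cM_R\text{ and }|\xi|\ge R\ge1 .
\]
\end{definition}

Since $\theta$ may be very close to $1$, this condition is easy to verify (Lemma~\ref{lem:cramer}). It holds in particular if $\mu$ is \emph{uniformly affinely non-concentrated}, that is, if
\begin{equation}\label{eq:anc}
\mu\big(W^{(\eps r)}\cap B(x,r)\big)\le\delta(\eps)\,\mu(B(x,r)),\qquad \lim_{\eps\to0}\delta(\eps)=0,
\end{equation}
for all $x\in\supp\mu$, $0<r\le1$ and affine hyperplanes $W$. Here $W^{(s)}$ is the $s$-neighbourhood of $W$.

\begin{thm}[Flattening]\label{thm:flat}
For $0<\eps<1$ there is an integer $k=k(d,\theta,\eps)$ such that, if $\mu$ is $\theta$-Cram\'er, $T\ge R\ge1$ and $\nu\in\cM_R$, then
\[
\int_{|\xi|\le T}|\widehat\nu(\xi)|^{2k}\,d\xi\ll_{d,\theta,\eps}R^d\,(T/R)^\eps .
\]
\end{thm}

For $R=1$ and $\nu=\mu$ satisfying \eqref{eq:anc}, this is the moment form of Khalil's theorem. See \cite{RS} for the line and \cite{BY} for self-similar measures. Khalil also allows \eqref{eq:anc} to fail at some scales, an extension that we neither need nor recover.

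All four applications go through the following consequence. One should think of $F_\omega$ as a wave whose frequency near $x$ is $v_\omega(x)$.

\begin{thm}\label{thm:crit}
Let $\mu$ be $\theta$-Cram\'er, let $M,T\ge1$, and let $(p_\omega)$ be a finite probability vector. Suppose that Borel maps $F_\omega:\supp\mu\to\mathbb C$ and $v_\omega:\supp\mu\to\R^d$ satisfy
\begin{equation}\label{eq:wave}
|F_\omega|\le M,\quad |v_\omega|\le MT,\quad
\big|F_\omega(x)-F_\omega(y)\,\e(v_\omega(y)\cdot(x-y))\big|\le M\sqrt T\,|x-y|.
\end{equation}
Say that $\omega,\omega'$ \emph{collide at} $x$ if $F_\omega(x)F_{\omega'}(x)\neq0$ and $|v_\omega(x)-v_{\omega'}(x)|\le\sqrt T$, and put
\[
\cC=\sum_{\omega,\omega'}p_\omega p_{\omega'}\,\mu\{x:\omega,\omega'\text{ collide at }x\}.
\]
Then for $0<\eta\le1/2$ and $k=k(d,\theta,\eta)$,
\begin{equation}\label{eq:crit}
\sum_\omega p_\omega\Big|\int F_\omega\,d\mu\Big|\ll_{d,\theta,\eta,M}T^{-\eta}+\big(T^{(d+1)\eta}\,\cC\big)^{1/(2k)}.
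\end{equation}
In particular, if $\cC\ll T^{-\beta}$ with $\beta>0$, the left side is $O(T^{-\kappa})$ for some $\kappa=\kappa(d,\theta,\beta)>0$.
\end{thm}

Several ideas in the proofs have earlier sources. The smoothing of long sums at each scale appears in Hochman's work \cite{Ho}. Induction on scales was applied to additive energy by Dyatlov and Zahl \cite{DZ} and by Cladek and Tao \cite{CT}. Log-Lipschitz weights are familiar from Dolgopyat's cones \cite{Do}, and decomposing a measure by noisy observation underlies Eldan's stochastic localization \cite{El}. On the line, Chishti \cite{Ch} deduces a related collision criterion from Khalil's theorem. To our knowledge, the proof of Theorem~\ref{thm:flat} given here is new.

\subsection{Self-similar systems}

Throughout, alphabets are finite and the weights defining stationary measures are positive. Consider similarities $f_a(x)=r_aO_ax+t_a$, $a\in\cA$, with $0<|r_a|<1$, $O_a\in O(d)$ and no common fixed point. Let $\mu=\sum_ap_af_a\mu$ be a self-similar measure.

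\begin{thm}\label{thm:ss}
The measure $\mu$ has polylogarithmic Fourier decay if, for some $a,b\in\cA$ and $c,l>0$, one of the following holds.
\begin{enumerate}
\item[(i)] No proper affine subspace is invariant under all the maps, and $\big|\frac{\log|r_a|}{\log|r_b|}-\frac pq\big|\ge cq^{-l}$ for all integers $p$ and $q\ge1$.
\item[(ii)] $d=2$, each $O_j$ is a rotation through an angle $2\pi\alpha_j$, and $\operatorname{dist}(p\alpha_a+q\alpha_b,\Z)\ge c\max(|p|,|q|)^{-l}$ for all $(p,q)\in\Z^2\setminus\{0\}$.
\end{enumerate}
\end{thm}

For $d=1$, case (i) is due to Li and Sahlsten \cite{LiS}.

\subsection{Patterson--Sullivan measures}

Let $\Gamma$ be a discrete, Zariski-dense, convex cocompact group of isometries of $\mathbb H^{d+1}$, with limit set $\Lambda$ and Patterson--Sullivan measure $\mu$.

\begin{thm}\label{thm:ps}
There is $\kappa>0$ with the following property. If functions $\varphi,\psi$ on $\partial\mathbb H^{d+1}$, with $\varphi$ real, satisfy $\|\varphi\|_{C^2}+\|\psi\|_{C^1}\le A$ and $\inf_\Lambda|\nabla\varphi|>a>0$, then
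\[
\Big|\int\e(\lambda\varphi)\,\psi\,d\mu\Big|\ll_{A,a,\mu}|\lambda|^{-\kappa}\qquad(\lambda\neq0).
\]
\end{thm}

As in \cite{BKS}, the exponent depends only on $d$ and the non-concentration parameters of $\mu$. Earlier, sum-product estimates gave the result for surfaces \cite{BD} and Schottky $3$-manifolds \cite{LNP}. Lequen and Sahlsten \cite{LeS} recently found an elementary proof, with an explicit exponent, for Schottky surfaces whose limit set has dimension above $1/2$.

\subsection{Gibbs measures for self-conformal systems}

A \emph{conformal IFS} is a family $(f_a)_{a\in\cA}$ of injective $C^2$ contractions of $[0,1]^d$ whose derivatives are non-zero multiples of orthogonal matrices. It is \emph{strongly separated} if the images of its attractor under the $f_a$ are disjoint. For a word $\ba=a_1\dots a_n$ put
\[
f_\ba=f_{a_1}\circ\dots\circ f_{a_n},\qquad \tau_\ba(x)=\log\|D_xf_\ba\|.
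\]
Fix a strongly separated system and a topologically mixing subshift of finite type $\Sigma_A$, and let $X_A$ be the set coded by $\Sigma_A$. Write $\ba\leadsto x$ if $\ba$ followed by the coding of $x\in X_A$ is admissible.

Let $\psi$ be a $C^1$ potential defined near $X_A$, normalised to have pressure zero. Put $w_\ba(x)=\exp\sum_{j=1}^n\psi(f_{a_j\dots a_n}x)$ if $\ba\leadsto x$, and $w_\ba(x)=0$ otherwise. The twisted transfer operators are
\[
\cL_{ib}h=\sum_{a\in\cA}w_a\,e^{ib\tau_a}\,h\circ f_a,\qquad b\in\R.
\]

\begin{definition}
The system satisfies \emph{UNI} if, for some $\eps_0>0$ and infinitely many $N$, there is $x_0\in X_A$ such that every unit vector $u$ admits words $\ba_1,\ba_2\leadsto x_0$ of length $N$ with $|\partial_u(\tau_{\ba_1}-\tau_{\ba_2})(x_0)|\ge\eps_0$.
\end{definition}

\begin{thm}\label{thm:gibbs}
Suppose that the Gibbs measure $\mu$ of $\psi$ is uniformly affinely non-concentrated. Then $\mu$ has polynomial Fourier decay under either of the following assumptions.
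\begin{enumerate}
\item[(i)] For some $0<\rho<1$, we have $\sup_{X_A}|\cL_{ib}^n1|\ll\rho^n|b|$ for all $n$ and all large $|b|$.
\item[(ii)] The system satisfies UNI.
\end{enumerate}
\end{thm}

The spectral gap hypothesis of \cite{BKS} implies (i). In \cite{BKS}, case (ii) is reduced to that hypothesis by Dolgopyat's method, and the authors ask for a direct route. We give one by adapting the tree argument of Leclerc \cite{Le} and of Leclerc, Paukkonen and Sahlsten \cite{LPS}, who combine it with sum-product estimates. For earlier results on the line, see \cite{SS,BS,ARW}.

\subsection{Non-conformal systems}

For $1\le i\le d$ let $(f^{(i)}_a)_{a\in\cA_i}$ be a conformal IFS on $[0,1]$. A set $\cA\subset\cA_1\times\dots\times\cA_d$ determines a \emph{restricted product IFS}, with maps $f^{(1)}_{a_1}\times\dots\times f^{(d)}_{a_d}$ for $(a_1,\dots,a_d)\in\cA$. An \emph{$i$-fibre} is the set of $i$th coordinates of those elements of $\cA$ that agree with a given element of $\cA$ in all other coordinates.

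\begin{thm}\label{thm:nc}
Suppose that, for each $i$, the system $(f^{(i)}_a)_{a\in\cA_i}$ is strongly separated, every $i$-fibre has at least two elements, and the maps indexed by some $i$-fibre satisfy UNI for the full shift. Then every stationary measure of the restricted product IFS has polynomial Fourier decay.
\end{thm}

\subsection{Organisation of the article}

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:flat} proves Theorems~\ref{thm:flat} and~\ref{thm:crit}. Sections~\ref{sec:ss}--\ref{sec:nc} bound the collision probability $\cC$ in the four settings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iterated function systems and Gibbs measures}

For a conformal IFS there are $0<\sigma<\bar\sigma<1$ and $C_1$ such that, for all letters $a$ and words $\ba$,
\begin{equation}\label{eq:dist}
\sigma|x-y|\le|f_ax-f_ay|\le\bar\sigma|x-y|,\qquad \|\nabla\tau_\ba\|_\infty+\|D^2f_\ba\|_\infty\le C_1.
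\end{equation}
The last bound follows from the chain rule by summing a geometric series.

The Ruelle--Perron--Frobenius theorem \cite[Chapter 1]{Bo} gives a probability measure $m$ on $X_A$ with $\cL_0^*m=m$, and a positive uniform limit $H=\lim\cL_0^n1$. The probability measure $Hm$ is shift-invariant, and the masses $p_\ba$ it gives to cylinders satisfy
\begin{equation}\label{eq:gibbs}
p_\ba\asymp w_\ba(x)\qquad(\ba\leadsto x).
\end{equation}
By contraction and strong separation, the functions $w_\ba/p_\ba$ are uniformly bounded and uniformly Lipschitz on $X_A$. Hence $H$ is Lipschitz. Depending on convention, the Gibbs measure is $gm$ with $g=1$ or $g=H$, and we treat both.

\subsection{Patterson--Sullivan measures}\label{sec:psprelim}

If $\Lambda=\partial\mathbb H^{d+1}$, then $\mu$ is a smooth volume and Theorem~\ref{thm:ps} follows by one integration by parts. Otherwise we use the upper half-space model with $\infty\notin\Lambda$, so that $\Lambda\subset\R^d$ is compact. Let $\delta$ be the critical exponent and $|\gamma'|$ the Euclidean conformal factor. After multiplication by a smooth positive function, which can be absorbed into $\psi$, the probability measure $\mu$ satisfies
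\begin{align}
\int G\,d\mu&=\int G(\gamma x)\,|\gamma'(x)|^\delta\,d\mu(x)\qquad(\gamma\in\Gamma,\ G\in C(\Lambda)),\label{eq:conf}\\
\mu(B(x,r))&\asymp r^\delta,\label{eq:ahl}\\
\mu\big(W^{(\eps r)}\cap B(x,r)\big)&\le C_0\,\eps^\alpha\mu(B(x,r)),\label{eq:friendly}
\end{align}
for some $C_0,\alpha>0$ and all $x\in\Lambda$, $0<r\le1$, $\eps>0$ and hyperplanes $W$. Here \eqref{eq:conf} is the defining property of $\mu$, and \eqref{eq:ahl} is Sullivan's estimate \cite{Su}. Inequality \eqref{eq:friendly} is the theorem of Stratmann and Urba\'nski \cite{SU} for convex cocompact groups preserving no proper subsphere; see also \cite{DFSU}. Comparing \eqref{eq:ahl} with \eqref{eq:friendly} gives $\alpha\le\delta$.

\subsection{Two elementary estimates}

The first is Esseen's inequality \cite{Es} together with its converse.

\begin{lem}\label{lem:esseen}
For a finite measure $\nu$ on $\R^d$, $z\in\R^d$ and $t>0$,
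\[
\nu(B(z,t))\ll_dt^d\int_{|\xi|\le1/t}|\widehat\nu(\xi)|\,d\xi .
\]
If $\widehat\nu\ge0$ and $z=0$, the two sides are comparable.
\end{lem}

\begin{proof}
Take an even Schwartz function $\phi\ge\mathbf 1_{B(0,1)}$ with $\widehat\phi$ supported in $B(0,1)$. The two claims follow from the identities
\[
\int\phi\Big(\frac{x-z}t\Big)d\nu=t^d\!\int\widehat\phi(t\xi)\,\e(-\xi\cdot z)\,\widehat\nu(\xi)\,d\xi,
\qquad t^d\!\int\phi(t\xi)\,\widehat\nu(\xi)\,d\xi=\int\widehat\phi(x/t)\,d\nu.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:taylor}
Let $F=w\,\e(\phi)$, where $w$ is bounded and Lipschitz on $\supp\mu$. Suppose that, for a fixed $c>0$, the first and second derivatives of the real function $\phi$ are $O(T)$ on each segment $[x,y]$ with $x,y\in\supp\mu$, $w(y)\ne0$ and $|x-y|\le c$. Put $v=\nabla\phi$ where $w\ne0$, and $v=0$ elsewhere. Then \eqref{eq:wave} holds, with $M$ depending only on these bounds.
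\end{lem}

\begin{proof}
The last inequality in \eqref{eq:wave} is clear if $w(y)=0$ or $|x-y|>c$. Otherwise Taylor's theorem bounds its left side by $O(|x-y|+\min\{1,T|x-y|^2\})=O(\sqrt T|x-y|)$.
\end{proof}

\subsection{Notational convention}

We write $A\ll B$ or $A=O(B)$ for $|A|\le CB$, and $A\asymp B$ for $A\ll B\ll A$. In Sections~\ref{sec:ss}--\ref{sec:nc} the frequency is assumed large. Constants there may depend on the fixed data, but not on the frequency.

\section{Flattening: Proof of Theorems \ref{thm:flat} and \ref{thm:crit}}\label{sec:flat}

Call a random vector $N$ a \emph{noise} if its density is proportional to $e^{-|x|}$, so that $\E|N|=d$. Noises are always taken independent of all variables already introduced. If $X$ has law $\nu$ and $Y=X+N/R'$, then the conditional law of $X$ given $Y$ is proportional to $e^{-R'|x-Y|}\,d\nu(x)$. Thus
\begin{equation}\label{eq:bayes}
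\text{if the law of $X$ is in $\cM_R$, then its law given $Y$ is in $\cM_{R+R'}$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:flat}}

Let $k$ be large and put $K=\theta^{-2k/d}\ge2$. Define
\[
Q(R,t)=\sup\PP(|S-z|\le t),\qquad S=X_1-X_2+\dots+X_{2k-1}-X_{2k},
\]
where the supremum is over $z\in\R^d$ and independent $X_i$ with possibly different laws in $\cM_R$. The Fourier transform of the law of $S$ has modulus at most $\theta^{2k}=K^{-d}$ for $|\xi|\ge R\ge1$. Lemma~\ref{lem:esseen} therefore gives
\begin{equation}\label{eq:onescale}
Q(R,s)\ll_d(Rs)^d+K^{-d}\qquad(s>0).
\end{equation}

Now let $t\le1/(KR)$ and $s=9kd/(KR)$. Put $Y_i=X_i+N_i/((K-1)R)$ with noises $N_i$, and let $S'=Y_1-Y_2+\dots-Y_{2k}$. The difference $S'-S$ is independent of $S$, and $\E|S'-S|\le4kd/(KR)$. By Markov's inequality, $|S'-S|\le s-t$ with probability at least $1/2$. Hence
\begin{align*}
\tfrac12\,\PP(|S-z|\le t)&\le\PP\big(|S-z|\le t,\ |S'-z|\le s\big)\\
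&\le Q(KR,t)\,\PP(|S'-z|\le s)\\
&\le Q(KR,t)\,Q(R,s).
\end{align*}
For the second line, condition on all the $Y_i$. This fixes $S'$ and, by \eqref{eq:bayes}, leaves the $X_i$ independent with laws in $\cM_{KR}$. For the third line, condition on $S'-S$.

By \eqref{eq:onescale}, $Q(R,s)\ll_dk^dK^{-d}$. Since $K$ grows exponentially with $k$, we can fix $k=k(d,\theta,\eps)$ so that $2Q(R,s)\le K^{\eps-d}$ for all $R\ge1$. Then
\[
Q(R,t)\le K^{\eps-d}\,Q(KR,t)\qquad\text{whenever }KRt\le1 .
\]
Iterating until this condition fails, and using $Q\le1$, we obtain
\begin{equation}\label{eq:Q}
Q(R,t)\le(KRt)^{d-\eps}\qquad(R\ge1,\ t>0).
\end{equation}
If all the $X_i$ have law $\nu$, the law of $S$ has Fourier transform $|\widehat\nu|^{2k}$. The theorem follows from \eqref{eq:Q} and the second part of Lemma~\ref{lem:esseen} with $t=1/T$.\qed

\medskip
We record one more consequence. If $|X_{2i-1}-X_{2i}|\le t$ for every $i$, then $|S|\le kt$. So \eqref{eq:Q} with $\eps=1/2$ gives, for some $c=c(d,\theta)>0$,
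\begin{equation}\label{eq:frost}
(\mu\times\mu)\{|x-y|\le t\}\le Q(1,kt)^{1/k}\ll_{d,\theta}t^c .
\end{equation}

\subsection{Proof of Theorem \ref{thm:crit}}

Put $R=T^{1/2+\eta}$ and $B=B(0,\sqrt T/2)$. Let $X$ have law $\mu$, let $Y=X+N/R$, and let $\nu_Y\in\cM_R$ be the law of $X$ given $Y$. Let $X'$ be a second, conditionally independent sample from $\nu_Y$. Then $(X',Y)$ has the same law as $(X,Y)$, so $X'$ has law $\mu$ and $\E|X-X'|\le2d/R$.

For $\xi\in v_\omega(X')+B$, assumption \eqref{eq:wave} gives
\[
F_\omega(X)=F_\omega(X')\,\e(\xi\cdot(X-X'))+O(\sqrt T\,|X-X'|).
\]
Take the expectation given $(X',Y)$, take absolute values, and average over $\xi$, $\omega$ and $(X',Y)$. This yields
\[
\sum_\omega p_\omega\Big|\int F_\omega\,d\mu\Big|\ll T^{-\eta}+I,\qquad I=\E\int q_{X'}(\xi)\,|\widehat{\nu_Y}(\xi)|\,d\xi,
\]
where
\[
q_x=\frac1{|B|}\sum_{\omega:\,F_\omega(x)\ne0}p_\omega\mathbf 1_{v_\omega(x)+B}.
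\]
The function $q_x$ has integral at most $1$ and is supported in $B(0,2MT)$. Two of the balls in its definition meet only if their indices collide at $x$, so $\E\int q_{X'}^2\le\cC/|B|$. By Jensen's inequality, Cauchy--Schwarz and Theorem~\ref{thm:flat},
\[
I^{2k}\le\Big(\E\int q_{X'}|\widehat{\nu_Y}|^k\Big)^2\le\frac{\cC}{|B|}\;\E\int_{|\xi|\le2MT}|\widehat{\nu_Y}|^{2k}\ll\cC\,T^{-d/2}R^d\,T^\eta=\cC\,T^{(d+1)\eta}.
\]
This proves \eqref{eq:crit}. For the last assertion take $\eta=\min(\beta,1)/(d+2)$.\qed

\subsection{Verifying the Cram\'er condition}

\begin{lem}\label{lem:cramer}
A probability measure $\mu$ is $\theta$-Cram\'er in each of the following cases, with $\theta$ depending only on $d$ and on $\delta(\cdot)$ or $c$, respectively.
\begin{enumerate}
\item[(a)] It satisfies \eqref{eq:anc}.
\item[(b)] There is $c>0$ such that, for each $0<r\le1/2$, it is a finite convex combination of probability measures $m$ whose supports have diameter at most $r$ and which satisfy
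\[
\iint(u\cdot(x-y))^2\,dm(x)\,dm(y)\ge cr^2\qquad\text{for all unit vectors }u.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu=g\mu\in\cM_R$ and $|\xi|\ge R\ge1$. On a set of diameter $1/(2|\xi|)$, the function $g$ varies by a factor of at most $e^{1/2}<2$.

(a) Put $r=1/(4|\xi|)$. The $r$-balls around a maximal $r$-separated subset of $\supp\mu$ cover $\supp\mu$ with multiplicity at most $3^d$. For $s\in\R$ and $0<\eps<1$, the set
\[
Z=\{x:\operatorname{dist}(\xi\cdot x-s,\Z)<\eps/4\}
\]
is a union of slabs $W^{(\eps r)}$ around parallel hyperplanes spaced $4r$ apart. Each ball meets at most one slab. Hence $\nu(Z)\le2\cdot3^d\delta(\eps)\le1/2$ for a suitable fixed $\eps$. It follows that $\operatorname{Re}\big(\e(-s)\widehat\nu(\xi)\big)\le\frac12+\frac12\cos(\pi\eps/2)$ for every $s$.

(b) Put $r=1/(2|\xi|)$. Then $\nu$ is a convex combination of the measures $m'=gm/\int g\,dm$, and $m'\ge m/2$. Since $1-\cos2\pi t\ge8t^2$ for $|t|\le1/2$,
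\[
1-|\widehat{m'}(\xi)|^2\ge8\iint(\xi\cdot(x-y))^2\,dm'(x)\,dm'(y)\ge2c|\xi|^2r^2=c/2.\qedhere
\]
\end{proof}

\section{Self-similar measures: Proof of Theorem \ref{thm:ss}}\label{sec:ss}

\subsection{Averaging}

Extend $p_a,r_a,O_a$ multiplicatively to words. For $0<s<1$, let $\mathcal W(s)$ be the set of words at which $|r_\ba|$ first becomes at most $s$. Then $\mu=\sum_{\ba\in\mathcal W(s)}p_\ba f_\ba\mu$, and $|r_\ba|\asymp s$ on $\mathcal W(s)$.

The affine span of $\supp\mu$ is invariant, so it is all of $\R^d$. (In case (ii) there is no invariant point by assumption, and no invariant line because $\alpha_a$ is irrational.) The covariance of $\mu$ is therefore positive definite, and these decompositions verify Lemma~\ref{lem:cramer}(b).

Put $n=\log|\xi|$ and $T=n^{2l+2}$. For $\ba\in\mathcal W(T/|\xi|)$ let $F_\ba=\e(\xi\cdot f_\ba)$ and $v_\ba=r_\ba O_\ba^{\top}\xi$. Then $|v_\ba|\asymp T$, condition \eqref{eq:wave} holds, and $\widehat\mu(\xi)=\sum p_\ba\int F_\ba\,d\mu$. By Theorem~\ref{thm:crit}, it suffices to prove $\cC\ll n^{-1/3}$.

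\subsection{Separation of frequencies}

Fix one word of $\mathcal W(T/|\xi|)$, and let $\cE\subset\Z^\cA$ be the set of letter-count vectors of the words colliding with it. We claim that an element of $\cE$ is determined by its coordinates outside $\{a,b\}$.

Indeed, suppose that two elements differ by $(i,j)$ in the coordinates $a,b$ and agree elsewhere. Then $i,j=O(n)$. The corresponding frequencies have length $\asymp T$ and are within $2\sqrt T$ of each other. Comparing their lengths in case (i), and their directions modulo $\pi$ in case (ii), gives
\[
\big|i\log|r_a|+j\log|r_b|\big|\ll n^{-l-1}\qquad\text{or}\qquad\operatorname{dist}(2i\alpha_a+2j\alpha_b,\Z)\ll n^{-l-1},
\]
respectively. The Diophantine hypothesis forces $i=j=0$.

Now let independent letters with law $(p_j)$ arrive at the times of a Poisson process of rate one. The counts $N_j(t)$ are independent Poisson variables with means $p_jt$. A Poisson variable of mean $\asymp n$ has atoms of size $O(n^{-1/2})$. Conditioning on the counts outside $\{a,b\}$, we get
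\begin{equation}\label{eq:poisson}
\PP(N(t)\in\cE)\ll1/n\qquad(t\asymp n).
\end{equation}

Let $t_*$ be the first time at which $Z(t)=\sum_jN_j(t)\log(1/|r_j|)$ is at least $\log(|\xi|/T)$. The word present at time $t_*$ has law $(p_\ba)$ on $\mathcal W(T/|\xi|)$. The mean and variance of $Z(t)$ are positive multiples of $t$. By Chebyshev's inequality, there is a deterministic $t_0\asymp n$ with $\PP(|t_*-t_0|>n^{2/3})\ll n^{-1/3}$. With probability $1/e$, independently of the past, no letter arrives during $(t_*,t_*+1]$. Hence, by \eqref{eq:poisson},
\[
e^{-1}\,\PP\big(N(t_*)\in\cE,\ |t_*-t_0|\le n^{2/3}\big)\le\int_{|t-t_0|\le n^{2/3}+1}\PP(N(t)\in\cE)\,dt\ll n^{-1/3}.
\]
Thus $\PP(N(t_*)\in\cE)\ll n^{-1/3}$. Averaging over the fixed word gives $\cC\ll n^{-1/3}$.\qed

\section{Patterson--Sullivan measures: Proof of Theorem \ref{thm:ps}}\label{sec:ps}

We work in the setting of Section~\ref{sec:psprelim}. By \eqref{eq:friendly} and Lemma~\ref{lem:cramer}(a), $\mu$ is $\theta$-Cram\'er with $\theta=\theta(d,C_0,\alpha)$. Put $h=|\lambda|^{-1/3}$ and $T=|\lambda|h=h^{-2}$.

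\subsection{Group elements at scale $h$}

Since $\infty\notin\Lambda$, only finitely many $\gamma\in\Gamma$ fix $\infty$, and the poles $u_\gamma=\gamma^{-1}\infty$ of the others form a bounded set. Each of the latter is an inversion centred at $u_\gamma$ followed by a Euclidean isometry. So, for some $\rho_\gamma=\rho_{\gamma^{-1}}>0$,
\begin{equation}\label{eq:mob}
|\gamma x-\gamma\infty|=\frac{\rho_\gamma}{|x-u_\gamma|},\qquad|\gamma'(x)|=\frac{\rho_\gamma}{|x-u_\gamma|^2}
\end{equation}
on the closed half-space. Let $o=(0,1)$. The point $\gamma o$ has height $|\gamma'(o)|$, so \eqref{eq:mob} places it at bounded hyperbolic distance from $(\gamma\infty,\rho_\gamma)$. By convex cocompactness, $\Gamma o$ is at finite Hausdorff distance from the convex hull of $\Lambda$, and hence from $\Lambda\times(0,1]$.

Fix a large constant $K$ and set
\[
\Gamma_h=\{\gamma:\gamma\infty\ne\infty,\ h/K\le\rho_\gamma\le Kh\}=\Gamma_h^{-1}.
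\]
By the preceding paragraph, the balls $B(\gamma\infty,Kh)$, $\gamma\in\Gamma_h$, cover $\Lambda$, and their centres are within $O(h)$ of $\Lambda$. By discreteness, a ball of radius $h$ contains $\gamma\infty$ for only $O(1)$ elements of $\Gamma_h$, because the corresponding points $\gamma o$ lie in a hyperbolic ball of bounded radius. Using \eqref{eq:ahl} and $\Gamma_h=\Gamma_h^{-1}$, we deduce
\begin{equation}\label{eq:count}
\#\Gamma_h\asymp h^{-\delta},\qquad\#\{\gamma\in\Gamma_h:u_\gamma\in B(z,r)\}\ll r^\delta\,\#\Gamma_h\quad(z\in\R^d,\ h\le r\le1).
\end{equation}

\subsection{Averaging}

Dividing the functions $\max\{0,2-|x-\gamma\infty|/(Kh)\}$ by their sum gives an $O(1/h)$-Lipschitz partition of unity $(\chi_\gamma)_{\gamma\in\Gamma_h}$ on $\Lambda$. By \eqref{eq:conf},
\[
\int\e(\lambda\varphi)\psi\,d\mu=\frac1{\#\Gamma_h}\sum_{\gamma\in\Gamma_h}\int w_\gamma\,\e(\lambda\varphi\circ\gamma)\,d\mu,
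\qquad w_\gamma=\#\Gamma_h\,|\gamma'|^\delta\,(\chi_\gamma\psi)\circ\gamma .
\]
If $w_\gamma(x)\ne0$, then $|\gamma x-\gamma\infty|\le2Kh$, so $|x-u_\gamma|\ge1/(2K^2)$ by \eqref{eq:mob}. On $B(x,1/(4K^2))$ we then have $|\gamma'|\asymp h$ and $\|D^2\gamma\|\ll h$. Thus the $w_\gamma$ are uniformly bounded and uniformly Lipschitz on $\Lambda$, and Lemma~\ref{lem:taylor} applies to $F_\gamma=w_\gamma\,\e(\lambda\varphi\circ\gamma)$.

Where $w_\gamma(x)\ne0$, the frequency satisfies $|v_\gamma(x)|=|\lambda|\,|\nabla\varphi(\gamma x)|\,|\gamma'(x)|\asymp T$. There $\gamma x$ ranges over a subset of $\Lambda$ of diameter $O(h)$, so for some constant $c_\gamma$,
\begin{equation}\label{eq:logv}
\log|v_\gamma(x)|=c_\gamma-2\log|x-u_\gamma|+O(h).
\end{equation}

\subsection{Separation of frequencies}

Take two elements of $\Gamma_h$ whose poles $u_1,u_2$ satisfy $|u_1-u_2|\ge h^{1/4}$, and let $Z$ be the set where they collide. Since $\sqrt T/T=h$, \eqref{eq:logv} shows that
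\[
G(x)=\log|x-u_1|-\log|x-u_2|
\]
is constant on $Z$ up to $O(h)$. For $x_0\in Z$,
\[
|\nabla G(x_0)|=\frac{|u_1-u_2|}{|x_0-u_1|\,|x_0-u_2|}\gg h^{1/4},
\]
and $D^2G=O(1)$ on $B=B(x_0,h^{1/2})$. By Taylor's theorem, $\nabla G(x_0)\cdot(x-x_0)=O(h)$ for $x\in Z\cap B$. So $Z\cap B$ lies within $O(h^{3/4})$ of a hyperplane, and \eqref{eq:friendly} gives $\mu(Z\cap B)\ll h^{\alpha/4}\mu(B)$. Covering $Z$ by such balls with bounded overlap, we get $\mu(Z)\ll h^{\alpha/4}$.

By \eqref{eq:count}, the pairs with $|u_1-u_2|<h^{1/4}$ form a proportion $O(h^{\delta/4})$ of all pairs. Therefore $\cC\ll h^{\alpha/4}=T^{-\alpha/8}$. Since $T=|\lambda|^{2/3}$, Theorem~\ref{thm:crit} gives the result with $\kappa=\kappa(d,C_0,\alpha)$.\qed

\section{Self-conformal measures: Proof of Theorem \ref{thm:gibbs}}\label{sec:gibbs}

\subsection{Averaging}\label{sec:gibbsavg}

Write $\mu=gm$ as in Section~\ref{sec:prelim}. Since $g\asymp1$, the measure $m$ satisfies \eqref{eq:anc} and so is $\theta$-Cram\'er. Put $T=|\xi|$, and let $n\asymp\log T$ be the largest integer with $\sigma^n\ge T^{-1/8}$. From $\cL_0^*m=m$ we get
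\[
\widehat\mu(\xi)=\sum_{\ba}p_\ba\int F_\ba\,dm,\qquad F_\ba=\frac{w_\ba}{p_\ba}\,(g\circ f_\ba)\,\e(\xi\cdot f_\ba),
\]
where $\ba$ runs over admissible words of length $n$. Lemma~\ref{lem:taylor} applies by \eqref{eq:dist}. Where $F_\ba\ne0$ we have $|v_\ba|=Te^{\tau_\ba}\ge T^{7/8}$. Hence a collision of $\ba,\bb$ at $x$ implies $\ba,\bb\leadsto x$ and
\begin{equation}\label{eq:close}
|\tau_\ba(x)-\tau_\bb(x)|\le T^{-3/8}\le\sigma^{3n}.
\end{equation}
By Theorem~\ref{thm:crit}, it remains to show that $\cC$ is exponentially small in $n$.

\subsection{Separation under a spectral gap}

Assume (i) and fix $x\in X_A$. The measure on $\R$ with masses $w_\ba(x)$ at the points $\tau_\ba(x)$ has bounded total mass and Fourier transform $b\mapsto\cL_{2\pi ib}^n1(x)$. Put $t=\max(\sigma^{3n},\rho^{n/2})$. By Lemma~\ref{lem:esseen}, this measure gives every interval of radius $t$ mass
\[
\ll t\,(1+\rho^nt^{-2})\le2t .
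\]
Together with \eqref{eq:gibbs} and \eqref{eq:close}, this gives $\cC\ll t$.

\subsection{Separation under UNI}\label{sec:uni}

Put $\Delta_\ba(x,y)=\tau_\ba(x)-\tau_\ba(y)$. If $\ba,\bb$ collide at both $x$ and $y$, then $|\Delta_\ba(x,y)-\Delta_\bb(x,y)|\le2\sigma^{3n}$. By Cauchy--Schwarz,
\[
\cC^2\le\sum_{\ba,\bb}p_\ba p_\bb\,(m\times m)\big\{|\Delta_\ba-\Delta_\bb|\le2\sigma^{3n}\big\}.
\]
Using \eqref{eq:frost} to discard the pairs with $|x-y|<\sigma^n$, we obtain
\begin{equation}\label{eq:twopoint}
\cC^2\ll\sigma^{cn}+\sup_{|x-y|\ge\sigma^n,\ z\in\R}\PP\big(|\Delta_\ba(x,y)-z|\le2\sigma^{3n}\big),
\end{equation}
where $\ba$ has law $(p_\ba)$. The next lemma shows that one suitable block of letters excludes the event on the right.

\begin{lem}\label{lem:escape}
Suppose that a mixing subshift of finite type on a subset of the alphabet of a strongly separated conformal IFS satisfies UNI. There are $L\ge1$ and $c_1>0$ with the following property. Given $x,y\in[0,1]^d$, $z\in\R$, a word $\bu$ and a letter $j$ of the subshift, there is a word $\bs$ of length $L$ such that $\bs j$ is admissible and
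\[
|\Delta_{\bv\bs\bu}(x,y)-z|\ge c_1\sigma^{|\bu|}|x-y|\qquad\text{for every word }\bv.
\]
Here $\bu$ and $\bv$ are arbitrary, possibly empty, words in the whole alphabet.
\end{lem}

\begin{proof}
Fix $N$ and $x_0$ as in UNI, with $C_1\bar\sigma^N\le\eps_0/8$. Choose a ball $B$ around $x_0$ on which $|\nabla\tau_\ba-\nabla\tau_\ba(x_0)|\le\eps_0/4$ for all words $\ba$ of length $N$. By mixing, we can extend a long prefix of the coding of $x_0$ to a word $\bc$, of length independent of $j$, such that $\bc j$ is admissible and $f_\bc([0,1]^d)\subset B$. Put $L=N+|\bc|$.

We may assume $x\ne y$. Let $x'=f_{\bc\bu}x$, $y'=f_{\bc\bu}y$ and $r=|x'-y'|\ge\sigma^{L+|\bu|}|x-y|$. Apply UNI in the direction of $x'-y'$ and integrate along $[x',y']\subset B$. This gives words $\ba_1,\ba_2\leadsto x_0$ of length $N$ with
\[
|\Delta_{\ba_1}(x',y')-\Delta_{\ba_2}(x',y')|\ge\eps_0r/2 .
\]
By the chain rule,
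\[
\Delta_{\bv\ba_i\bc\bu}(x,y)=\Delta_{\bc\bu}(x,y)+\Delta_{\ba_i}(x',y')+\Delta_\bv(f_{\ba_i}x',f_{\ba_i}y').
\]
For at least one $i$, the sum of the first two terms is at distance at least $\eps_0r/4$ from $z$. For every $\bv$, the last term has modulus at most $C_1\bar\sigma^Nr\le\eps_0r/8$. Take $\bs=\ba_i\bc$ and $c_1=\eps_0\sigma^L/8$.
\end{proof}

Assume (ii) and fix $x,y,z$ as in \eqref{eq:twopoint}. Reveal $\ba$ from right to left in blocks of length $L$. When a suffix $\bu$ has been revealed, apply the lemma with $j$ the first letter of $\bu$, or any letter if $\bu$ is empty. By shift-invariance and \eqref{eq:gibbs}, the next block equals $\bs$ with conditional probability $p_{\bs\bu}/p_\bu\ge c_2$, for a constant $c_2>0$. If it does, then for large $n$,
\[
|\Delta_\ba(x,y)-z|\ge c_1\sigma^{2n}>2\sigma^{3n}.
\]
The probability in \eqref{eq:twopoint} is therefore at most $(1-c_2)^{\lfloor n/L\rfloor}$, and $\cC$ is exponentially small.\qed

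\section{Non-conformal systems: Proof of Theorem \ref{thm:nc}}\label{sec:nc}

\subsection{Disintegration}

We use the same disintegration as \cite{BKS}. Permuting coordinates, assume $T:=|\xi_1|\ge|\xi|/\sqrt d$, and write $f_a=f^{(1)}_a$. The stationary measure $\mu$ is the law of the point coded by independent letters $(a_i,\beta_i)\in\cA$, where $a_i\in\cA_1$ and $\beta_i$ collects the other coordinates. Let $p>0$ be the smallest weight.

Condition on $\beta=(\beta_i)$. This fixes the last $d-1$ coordinates of the point. The $a_i$ remain independent, and $a_i$ takes each value in the fibre over $\beta_i$ with probability at least $p$. If $\mu_\beta$ is the conditional law of the first coordinate, then
\[
|\widehat\mu(\xi)|\le\E\,|\widehat{\mu_\beta}(\xi_1)| .
\]

The measures $\mu_\beta$ are $\theta$-Cram\'er with a common $\theta$. To see this, let $0<r\le1/2$ and condition further on the shortest prefix $\bu$ of $(a_i)$ for which $f_\bu([0,1])$ has length at most $r$. Then $|f_\bu'|\asymp r$ by \eqref{eq:dist}. Since fibres have at least two elements, two independent continuations of $\bu$ differ in their next letter with probability at least $p$. By strong separation, they then code points at distance $\gg r$. So Lemma~\ref{lem:cramer}(b) applies uniformly in $\beta$.

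\subsection{Conclusion of the proof}

Choose $n$ as in Section~\ref{sec:gibbsavg}. Let $p_\ba^\beta$ be the conditional law of $\ba=a_1\dots a_n$, and let $\beta'=(\beta_{n+i})_{i\ge1}$. Then
\[
\widehat{\mu_\beta}(\xi_1)=\sum_\ba p_\ba^\beta\int\e(\xi_1f_\ba)\,d\mu_{\beta'} .
\]
By Lemma~\ref{lem:taylor}, Theorem~\ref{thm:crit} applies to this average in dimension one, with constants independent of $\beta$. Its collision probability $\cC_\beta$ satisfies \eqref{eq:twopoint} with the law $(p^\beta_\ba)$, since that inequality used only \eqref{eq:close} and \eqref{eq:frost}.

Let $\beta_*$ index a $1$-fibre satisfying UNI, and apply Lemma~\ref{lem:escape} to the full shift on this fibre. Reveal $\ba$ in blocks as in Section~\ref{sec:uni}. Let $J$ be the number of the $\lfloor n/L\rfloor$ blocks on which every $\beta_i$ equals $\beta_*$. On each such block, the word $\bs$ supplied by the lemma appears with conditional probability at least $p^L$. Thus
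\[
\cC_\beta^2\ll\sigma^{cn}+(1-p^L)^J .
\]
The variable $J$ is binomial with success probability at least $p^L$, so $\E(1-p^L)^J\le(1-p^{2L})^{\lfloor n/L\rfloor}$. Hence $\E\,\cC_\beta\ll T^{-c'}$ for some $c'>0$. Averaging \eqref{eq:crit} over $\beta$ and using Jensen's inequality gives
\[
|\widehat\mu(\xi)|\ll T^{-\eta}+T^{(2\eta-c')/(2k)} .
\]
Taking $\eta=\min(c',1)/3$ completes the proof.\qed

\end{document}
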